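# Confluence by Two-Sided Closedness of Critical Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parallel and development closedness theorems for left-linear term rewrite systems prescribe a direction: the inner reduct of a critical peak must rewrite to the outer one. Lévy asked whether this direction matters (RTA open problem 13). We show for two classes of systems that it does not. *Developments* in either direction suffice if every constant in a critical peak belongs to both left-hand sides. *Parallel steps* in either direction suffice for all finite non-erasing systems, which answers all three of Lévy's questions for those systems.

**Keywords:** Term rewriting · Confluence · Critical pairs · Commutation

## 1 Introduction

Let $s$ be the outer and $t$ the inner reduct of a critical peak. A left-linear term rewrite system (TRS) is confluent if $t$ always rewrites to $s$ by a parallel step [5], or more generally by a development [8]. In 1991 Lévy asked [1, Problem 13] whether confluence also follows if, for all critical peaks,

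1. $s$ rewrites to $t$ by a parallel step;
2. $s\to^= t$; or
3. $s\to^= t$ or $t\to^= s$.

We prove two criteria in which every critical pair may be closed in its own direction, and the direction may even differ between parallel positions. Section 3 treats developments, for systems whose critical peaks have constants only where the two left-hand sides overlap. Duplication, erasure and infinitely many rules are allowed. Section 4 treats parallel steps, for finite non-erasing systems, with no condition on constants. Both criteria are decidable for finite systems and need no termination assumption. They do not settle Lévy's problem in full; Section 5 says what is missing.

Earlier partial answers restrict the closing steps. For linear systems, questions 2 and 3 are covered by strong closedness [5]. Oyamaguchi and Ohta [11] answer question 1 when no closing redex lies deeper than the overlap. Critical-pair-closing systems [10, 4] require the duplicating closing rules to be relatively terminating. Hot-decreasingness, due to Hirokawa, Nagele, van Oostrom and Oyamaguchi [4], admits steps from $s$ towards $t$ when their labels are below that of the outer step. The criteria of Toyama [14], Gramlich [2] and Okui [6] put conditions on parallel or simultaneous critical pairs instead; see also [12].

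The difficulty is that parallel steps do not survive tiling. If an outer step overlaps two parallel inner steps, then closing one overlap leaves a *sequence*: the closing step, followed by the other inner step. We therefore replace parallel steps by *rounds*, reductions that keep away from whatever their earlier steps have duplicated or created as constants. Our measure on rounds is related to Huet's amount of overlap [5], and our use of labels follows rule labelling for decreasing diagrams [7, 9]. The change of signature in Section 4 resembles semantic labelling [15]. For standard notions we refer to [13].

## 2 Preliminaries on overlaps and multisteps

All TRSs are left-linear. Left-hand sides are not variables, and rules introduce no variables. We write $|t|$ for the number of occurrences of function symbols in $t$. A *leaf* is the position of a variable or a constant. For positions, "below" includes equality.

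**Overlaps.** The *pattern* of a step by $\ell\to r$ is the set of positions matched by function symbols of $\ell$. Its *arguments* are the subterms matched by variables. An argument is *erased*, *linear* or *duplicated* if its variable occurs in $r$ never, once or several times. Erased and duplicated arguments are *non-linear*. A TRS is *non-erasing* if no rule erases an argument.

Two steps from one term *overlap* if their patterns intersect. A *critical peak* $s\leftarrow m\to t$ consists of overlapping steps such that $m$ is linear and each of its function positions lies in one of the two patterns. From now on, either step may be the outer one. Every overlapping peak is an instance of a critical peak in a context.

**Multisteps.** A multistep (development) $s\Rightarrow t$ contracts a set of pairwise non-overlapping redexes. We always omit redexes lying in an erased argument of another one. A redex of a multistep is *buried* if it lies in a duplicated argument of another one, and *exposed* otherwise. Until it is contracted, an exposed redex has exactly one residual.

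**Definition 1.** A TRS is *two-sided development closed* if every critical peak $s\leftarrow m\to t$ satisfies
$$s=C[s_1,\dots,s_k],\qquad t=C[t_1,\dots,t_k]$$
for a context $C$, with $s_i\Rightarrow t_i$ or $t_i\Rightarrow s_i$ for each $i$. If each of these *components* is a single root step, we write $s\leftrightarrow_\parallel t$. A TRS is *two-sided parallel closed* if $s\leftrightarrow_\parallel t$ for all its critical peaks.

Huet's condition and each of Lévy's three conditions imply two-sided parallel closedness.

## 3 Confluence by two-sided development closedness

**Definition 2.** A critical peak is *clean* if every constant in its source lies in both patterns.

For instance, all critical peaks are clean if no left-hand side has a constant as a proper subterm. Right-hand sides may contain constants freely.

**Theorem 1.** *A left-linear TRS whose critical peaks are clean is confluent if it is two-sided development closed.*

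**Example 1.** Abbreviate $\mathsf g(\mathsf k(x,x))$ by $G(x)$, and consider the rules
$$\begin{array}{lll}
\mathsf g(x)\to G(x) & \mathsf f(\mathsf g(x),\mathsf g(y))\to \mathsf h(x,y) & \mathsf e(\mathsf g(x))\to \mathsf e(\mathsf g(\mathsf d(\mathsf i(x))))\\
\mathsf d(x)\to \mathsf k(x,x) & \mathsf h(x,y)\to \mathsf f(G(x),\mathsf g(y)) & \mathsf i(x)\to x\\
& \mathsf h(x,y)\to \mathsf f(\mathsf g(x),G(y)) &
\end{array}$$
The two overlaps with the $\mathsf f$-rule are closed from the outer reduct by the $\mathsf h$-rules. The overlay of the $\mathsf h$-rules is closed by two $\mathsf g$-steps in opposite directions. The overlap with the $\mathsf e$-rule is closed by $\mathsf d(\mathsf i(x))\Rightarrow\mathsf k(x,x)$, which lies strictly below the overlap and has a buried redex. So the system is confluent.

The criteria of [14, 2, 6] do not apply. Each requires some reduct of $\mathsf f(G(x),G(y))$ to be reachable from $\mathsf h(x,y)$ in one multistep. But all such reducts contain both variables at least twice, whereas one multistep leaves one of them single.

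We derive Theorem 1 from a commutation result that is also used in Section 4. Let $\mathcal B$ and $\mathcal F$ be TRSs whose rules $\rho$ carry labels $\lambda(\rho)\in\mathbb N$. A multistep is *$n$-bounded* if all its redexes have labels at most $n$, and its buried redexes have labels less than $n$. A *constant step* is a $\mathcal B$-step whose left-hand side is a constant.

**Definition 3.** A critical peak $s\leftarrow_\alpha m\to_\beta t$ with $\alpha\in\mathcal B$ and $\beta\in\mathcal F$ is *tame* if:

- **(T1)** every constant of $m$ lies in the pattern of the $\beta$-step; and
- **(T2)** $t$ reduces by constant steps to some $t'=C[t_1,\dots,t_k]$ with $s=C[s_1,\dots,s_k]$, where each component is either a $\lambda(\beta)$-bounded multistep $s_i\Rightarrow_{\mathcal F}t_i$ (*forward*) or a $\lambda(\alpha)$-bounded multistep $t_i\Rightarrow_{\mathcal B}s_i$ (*backward*).

**Proposition 1.** *If all critical peaks between $\mathcal B$ and $\mathcal F$ are tame, then $\mathcal B$ and $\mathcal F$ commute.*

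*Proof (of Theorem 1).* Take both $\mathcal B$ and $\mathcal F$ to be the given TRS. Call a term *$j$-thin* if it has at most $j$ occurrences of constants in total, and at most $j$ occurrences of each variable. Label $\ell\to r$ by the least $j\geq1$ such that $r$ is $j$-thin. In a clean peak $s\leftarrow_\alpha m\to_\beta t$, condition (T1) holds, $s$ is $\lambda(\alpha)$-thin, and $t$ is $\lambda(\beta)$-thin.

For (T2) it suffices that a multistep with a $j$-thin target is $j$-bounded. Consider one of its redexes, with rule $\rho$. Since every argument has a leaf, the developed contractum has $\lambda(\rho)$ leaves that are all constants or all the same variable. This contractum occurs in the target at least once, and at least twice if the redex is buried. Hence $\lambda(\rho)\leq j$, respectively $2\lambda(\rho)\leq j$. By Proposition 1 the TRS commutes with itself. ∎

The same proof gives commutation of two TRSs whose mutual critical peaks are clean and are closed by multisteps of the appropriate system.

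**Rounds.** A reduction *avoids* a position if all its steps are parallel to it. The *core* of a step by $\ell\to r$ consists of those positions in its target at which $r$ has a constant, or a variable that occurs in $r$ more than once.

**Definition 4.** An *$n$-round* is an $\mathcal F$-reduction with labels at most $n$ in which the core positions of each step are avoided by all later steps. Its *weight* $\|F\|$ is the sum of $|\ell|$ over the rules $\ell\to r$ of its steps.

We use three elementary facts.

- If $F$ avoids a position of its source, then we can *replay* $F$ after changing the subterm there.
- $F$ avoids a position of its source iff it avoids all leaves below it. To see this, consider the first step comparable with that position.
- Exchanging adjacent steps at parallel positions preserves being a round.

Let $A$ be a step by $\ell\to r$ and $F$ a reduction, both from $u$. A leaf of $u$ is *heavy* if it lies in a non-linear argument of $A$ and $F$ does not avoid it. Let $d(A,F)$ be the number of heavy leaves. Let $w(A,F)$ count the function positions of $r$ below which there is no variable whose argument contains a heavy leaf. Thus $w(A,F)=|r|$ if $d(A,F)=0$.

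For fixed $n$, write $v'\unrhd v$ if $v'\to^*_{<n}\cdot\leftarrow^*_{\mathcal B}v$, where $\to_{<n}$ denotes $\mathcal F$-steps with labels less than $n$.

**Lemma 1.** *Suppose that all critical peaks are tame and that $\unrhd$ is transitive. Let $A:u\to u'$ be a $\mathcal B$-step at position $p$ by $\alpha:\ell\to r$, and let $F:u\to^*v$ be an $n$-round. Then there is an $n$-round $F':u'\to^*v'$ with $v'\unrhd v$ such that:*

- **(a)** *$F'$ avoids every position of $u$ that is parallel to $p$ and avoided by $F$;*
- **(b)** *if $d(A,F)=0$, then $\|F'\|\leq\|F\|+|r|$.*

*Proof.* Put $d=d(A,F)$ and $w=w(A,F)$. We use lexicographic induction on $(\lambda(\alpha),\,d,\,\|F\|+w)$. Applying the induction hypothesis to a step and a round is called *pushing* the step.

Call a step of $F$ *independent* if it is parallel to $p$ or lies in an argument of $A$. Suppose all steps are independent. Keep those parallel to $p$, and repeat the steps inside each argument in every copy of that argument. This gives a round $F'$ satisfying (a), with $v\to_\alpha v'$. If $d=0$, no step lies in a non-linear argument, so the weight is unchanged.

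Otherwise, let $W$ be the first step that is not independent. Every earlier step is parallel to $W$ or strictly below it. In the latter case its core is empty, since $W$ could not avoid it. Move the earlier steps that are parallel to $W$ behind $W$. Now let $X:u\to u_1$ be the first step, with rule $\beta:\ell'\to r'$, and let $F_1$ be the rest of the round. There are three cases.

*Case 1: $X$ is independent and has an empty core.* The step $A$ has one residual $A_1$ after $X$. The contractum of $X$ has no more leaves than its redex, and $F$ avoids no leaf of that redex. So the number of heavy leaves increases in no argument. Either $d$ drops, or $d$ and $w$ are unchanged while $\|F_1\|<\|F\|$. Hence we can push $A_1$ through $F_1$. Prefix the result with the residuals of $X$ after $A$. These have empty cores, so we obtain a round satisfying (a). If $d=0$ there is exactly one such residual, which gives (b).

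*Case 2: $A$ lies in an argument of $X$.* Here $F'$ starts with the residual of $X$. If the argument is non-linear, all residuals of $A$ lie below core positions of $X$, and we continue by replaying $F_1$. If it is linear, $A$ has one residual $A_1$. As $F$ avoids no leaf below $p$, the measure decreases as in Case 1, and we push $A_1$ through $F_1$. The core of $X$ is parallel to $A_1$, so by (a) it is still avoided. In both situations (a) and (b) follow.

*Case 3: $A$ and $X$ overlap.* They form an instance, by a substitution $\theta$ and in some context, of a critical peak $s\leftarrow_\alpha m\to_\beta t$. We identify positions in these terms with the corresponding positions in the whole terms. Take $t'$ and the components as in (T2).

*Spent leaves.* Call a leaf of $t'$ *spent* if it holds a constant or a variable that is repeated in $t'$. By (T1), each constant of $t$ comes from $r'$. As $m$ is linear, each repeated variable of $t$ lies in a copy of a duplicated argument of $X$. Constant steps only replace constants by ground terms. So all spent leaves lie below core positions of $X$. Thus $F_1$ avoids them and can be replayed with $t'$ in place of $t$.

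*Forward components.* In each forward component, contract the exposed redexes, outermost first. This is an $n$-round $E_i:s_i\to^*t_i^\circ$. The rest of the multistep is a reduction $t_i^\circ\to^*_{<n}t_i$ below core positions of $E_i$. In $t'$, such a position holds a constant or a subterm that occurs at least twice. All its leaves are therefore spent, and $F_1$ avoids it. So we can replay $F_1$ with $t_i^\circ$ in place of each forward $t_i$. Call the resulting round $G_0$. Its target $v_0$ satisfies $v_0\unrhd v$.

*Counting heavy leaves.* Let $A_1,\dots,A_j$ be the exposed redexes of all backward components, as steps from the source of $G_0$. Let $r_i$ be the right-hand side used by $A_i$, and put $d_i=d(A_i,G_0)$. The non-linear arguments of the $A_i$ are pairwise disjoint.

A leaf $z$ counted by $d_i$ is not below a spent leaf. Hence it lies in $x\theta$ for a variable $x$ that occurs exactly once in $t'$, inside a non-linear argument of $A_i$. Then $x$ occurs in $s$ never or several times, so in $m$ it lies in a non-linear argument of $A$. The leaf of $u$ corresponding to $z$ in $x\theta$ is heavy. Indeed, if $F$ avoided it, it would be parallel to $X$, would therefore be $z$ itself, and would be avoided by $F_1$. This correspondence is injective, so
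$$d_1+\dots+d_j\leq d. \tag{1}$$

Suppose that equality holds in (1). Then the correspondence is bijective, so every heavy leaf of $u$ lies in some $x\theta$. Call these variables $x$ *heavy*, and call a function position of $s$ *light* if no heavy variable occurs below it. We claim:
$$s\text{ has at most }w+|\ell'|-1\text{ light positions.} \tag{2}$$
At most $w$ light positions come from $r$. Every other function position of $s$ descends from a position $q$ of $m$ in the pattern of $X$ but outside that of $A$. There are at most $|\ell'|-1$ such $q$. Each has one descendant, unless it lies in a non-linear argument of $A$. In that event all leaves of $u$ below $q$ are heavy, because $X$ is above them. So a heavy variable occurs below $q$, and no descendant of $q$ is light. This proves (2).

*Backward components.* Starting from $G_0$, we push $A_1,\dots,A_j$ one at a time, inner ones before outer ones. Let $G$ denote the current round. When the turn of $A_i$ comes, the redexes already pushed were parallel to it or inside its linear arguments. By (a), its heavy leaves are therefore among those counted by $d_i$. Its label is at most $\lambda(\alpha)$. We check that the induction hypothesis applies each time.

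If $d=0$, then all $d_i$ are $0$, and (2) says that $|s|\leq|r|+|\ell'|-1$. The buried redexes lie in arguments avoided by $G_0$, so we contract them first and replay $G_0$. The $r_i$ occupy disjoint sets of function positions of $s$. By (b), at the turn of $A_i$ we have
$$\|G\|+|r_i|\leq\|F_1\|+|s|<\|F\|+|r|,$$
as required.

If $d>0$, the induction hypothesis applies to every $A_i$ with $d_i<d$. Suppose that some $d_i$ equals $d$. By (1), all the others are $0$. We then begin with the exposed redexes inside $A_i$ and push $A_i$ next. If its number of heavy leaves has dropped by then, the hypothesis applies. Otherwise its heavy leaves are unchanged. The heavy variables occur in $t'$ only in those arguments of $A_i$ that contain heavy leaves. So the right-hand sides of the redexes already pushed, and the positions counted by $w(A_i,G)$, occupy distinct light positions of $s$. By (b) and (2),
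$$\|G\|+w(A_i,G)\leq\|F_1\|+w+|\ell'|-1<\|F\|+w,$$
and again the hypothesis applies. After all exposed redexes, we push the residuals of the buried ones, one at a time. This is possible because their labels are less than $\lambda(\alpha)$.

*Assembly.* The final round $G$ starts from the term with $s_i$ in the backward components and $t_i^\circ$ in the forward ones. Let $F'$ consist of the $E_i$ followed by $G$. It starts from $u'$, and its target $v'$ satisfies $v'\unrhd v$ by transitivity. The core positions of the $E_i$ are avoided by $G_0$ and are parallel to all backward components. By (a) they are avoided by $G$, so $F'$ is an $n$-round.

A position parallel to $p$ and avoided by $F$ is parallel to both $A$ and $X$, hence to all components. This gives (a). Finally, the left-hand sides in the $E_i$ and the right-hand sides $r_i$ occupy disjoint sets of function positions of $s$. So for $d=0$ we have $\|F'\|\leq\|F_1\|+|s|<\|F\|+|r|$, which is (b). ∎

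*Proof (of Proposition 1).* We show by induction on $n$ that $\to_{\mathcal B}$ commutes with $\to_{<n}$. This is trivial for $n=0$. If it holds for $n$, then $\unrhd$ is transitive. Write $\rightarrowtail$ for $n$-rounds. Iterating Lemma 1 gives
$${\leftarrow^*_{\mathcal B}}\cdot{\rightarrowtail}\;\subseteq\;{\rightarrowtail}\cdot{\unrhd}.$$
A single step is a round, so ${\unrhd}\cdot{\to_{<n+1}}\subseteq{\to^*_{<n+1}}\cdot{\unrhd}$. Iterating this inclusion proves the statement for $n+1$. Every finite reduction has bounded labels, so $\mathcal B$ and $\mathcal F$ commute. ∎

## 4 Confluence by two-sided parallel closedness

For parallel steps, the condition on constants can be exchanged for finiteness and non-erasure.

**Theorem 2.** *A finite, left-linear, non-erasing TRS is confluent if it is two-sided parallel closed.*

**Corollary 1.** *All three of Lévy's questions have a positive answer for finite non-erasing TRSs.*

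**Example 2.** Consider the rules
$$\begin{array}{llll}
\mathsf a\to\mathsf b & \mathsf f(\mathsf a,\mathsf a)\to\mathsf c & \mathsf c\to\mathsf f(\mathsf b,\mathsf a) & \mathsf c\to\mathsf f(\mathsf a,\mathsf b)\\
\mathsf b\to\mathsf b & \mathsf e\to\mathsf g(\mathsf e,\mathsf e) & \mathsf h(\mathsf e,\mathsf b)\to\mathsf d(\mathsf e) & \mathsf d(x)\to\mathsf h(\mathsf g(x,x),\mathsf b)
\end{array}$$
The overlaps with the $\mathsf a$- and $\mathsf e$-rules are closed from the outer reduct. The overlap with the $\mathsf b$-rule is closed from the inner reduct. The overlay on $\mathsf c$ is closed by $\mathsf f(\mathsf b,\mathsf a)\leftrightarrow_\parallel\mathsf f(\mathsf a,\mathsf b)$. Hence the system is confluent, although its peaks are not all clean. The criteria of [14, 2, 6] fail on the pair $\mathsf f(\mathsf b,\mathsf b)$, $\mathsf c$.

**Example 3.** The parallel step cannot be replaced by two consecutive steps. The system of [3, Example 8],
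$$\mathsf f(\mathsf a,\mathsf a)\to\mathsf b,\quad \mathsf a\to\mathsf c,\quad \mathsf f(\mathsf c,x)\to\mathsf f(x,x),\quad \mathsf f(x,\mathsf c)\to\mathsf f(x,x),$$
is finite and non-erasing, and its critical pairs close in at most two steps. Yet $\mathsf b$ and $\mathsf f(\mathsf c,\mathsf c)$ are convertible and not joinable.

Rules that take no part in overlaps or their closing need not meet the restrictions of Theorem 2.

**Corollary 2.** *Let $\mathcal R$ be left-linear, and let $\mathcal C\subseteq\mathcal R$ satisfy the hypotheses of Theorem 2. If every overlap, other than the root overlap of a rule with itself, is between rules of $\mathcal C$, then $\mathcal R$ is confluent.*

*Proof.* The system $\mathcal R\setminus\mathcal C$ is orthogonal, and it commutes with $\mathcal C$ by Proposition 1. Apply the Hindley–Rosen lemma [13]. ∎

We now prove Theorem 2. The idea is to absorb subterms that can be evaluated into the function symbols above them. Every constant of the new signature can then be rewritten without ever cycling, and rewriting such constants removes them from the left-hand sides of backward steps.

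Fix a TRS $\mathcal R$ as in the theorem. By regarding the variables of a given conversion as constants, it suffices to join convertible ground terms over a finite signature.

**Definition 5.** Let $V$ be a subterm-closed set of ground terms, called *values*. An *atom* is a ground term outside $V$ whose proper subterms are in $V$. Let $S$ be a partial function assigning to atoms one of their root reducts, and let $\to_S$ be its closure under contexts. The pair $(V,S)$ is an *evaluator* if:

- **(E1)** each $S(a)$ reduces by $\to_S$ to a value;
- **(E2)** each root reduct of a value $v$ reduces by $\to_S$ to $v$.

Values need not be $\mathcal R$-normal: in Example 2 we may take $\mathsf b$ as a value.

Distinct occurrences of atoms are parallel, so distinct $S$-steps commute one for one. By (E1) and induction on terms, every term has an $S$-normal form. Hence $\to_S$ is terminating and confluent. We write $u{\downarrow}$ for the $S$-normal form of $u$, and call $u$ *evaluable* if $u{\downarrow}\in V$. Subterms of evaluable terms are evaluable, and terms containing variables are not evaluable. An atom outside the domain of $S$ is *loose*.

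**Lemma 2.** *There are an evaluator $(V,S)$ and an extension $I$ of $S$, assigning a root reduct to every atom, such that root reducts of loose atoms are not evaluable and $\to_I$ has no cycles.*

*Proof.* Order evaluators by componentwise inclusion. The empty pair is an evaluator, and so is the union of a chain. Take a maximal one. No root reduct $b$ of a loose atom is evaluable, since otherwise $S$ could be extended. So $b{\downarrow}$ is either a loose atom or a *compound* term, meaning neither a value nor an atom.

Draw an edge from each loose atom to $b{\downarrow}$ for each of its root reducts $b$. This graph is finitely branching. We claim that from each loose atom there is a path to a compound term, or an infinite path without repetitions.

Otherwise, by König's lemma, there is a finite strongly connected set of loose atoms that no edge leaves. Add one of its members $a$ to $V$. Extend $S$ to the other members by the first steps of shortest paths to $a$. All members then evaluate to $a$, as do all root reducts of $a$. We have obtained a larger evaluator, a contradiction.

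Enumerate the loose atoms. From each atom not yet treated, follow a repetition-free path as in the claim until it ends or meets an atom already treated. Define $I$ along this possibly infinite path. The chosen edges contain no cycle.

A cycle of $\to_I$ would have to contract a loose atom, because $\to_S$ terminates. Apply $\downarrow$ to its terms. The $S$-steps disappear, and every other step replaces a loose atom by its chosen successor. The number of positions holding non-values never decreases, and it increases if the successor is compound. So all successors are atoms, at unchanged positions, and the chosen edges contain a cycle after all. This is impossible. ∎

Fix $V$, $S$ and $I$ as in Lemma 2. A term is *tidy* if it is $S$-normal and not a value. Note that $I$-reducts of non-evaluable terms are non-evaluable.

**Lemma 3.** *Let $s\leftrightarrow_\parallel t$.*

1. *There are reductions $s\to_S^*C[s_1,\dots,s_k]$ and $t\to_I^*C[t_1,\dots,t_k]$ such that, for each $i$, either $s_i$ is tidy and $s_i\to t_i$ at the root, or $t_i$ is tidy and $t_i\to s_i$ at the root with no atom at a position of the pattern.*
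2. *If $s$ is evaluable, then so is $t$, and $s{\downarrow}=t{\downarrow}$.*

*Proof.* Consider all pairs $(s',t')$ with $s\to_S^*s'$, $t\to_I^*t'$ and $s'\leftrightarrow_\parallel t'$. The term $s$ has finitely many $S$-reducts. As $\mathcal R$ is non-erasing, a root step is determined by its rule and either of its ends. As $\mathcal R$ is finite, each term thus has finitely many $\leftrightarrow_\parallel$-neighbours. So there are finitely many pairs.

Since $\to_I$ has no cycles, there is a pair from which no other pair can be reached by $S$-steps on the left and $I$-steps on the right. Write it as $C[s_1,\dots,s_k]$ and $C[t_1,\dots,t_k]$, with root steps as components and $s_i\neq t_i$. Let $\ell\sigma\to r\sigma$ be a component, in either direction. Each of the following would lead to another pair.

- An argument admits an $S$-step. Perform it in all copies on both sides.
- The term $\ell\sigma$ is a value. Then $r\sigma\to_S^+\ell\sigma$ by (E2), which removes the component.
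- The pattern has at one of its positions an atom in the domain of $S$, or any atom if $\ell\sigma$ is on the right. Contract that atom, turning $\ell\sigma$ into $z$. The two steps overlap, so $r\sigma\leftrightarrow_\parallel z$ by closedness.

So none of these occurs, which proves (1).

For (2), every $s_i$ is evaluable, hence not tidy. So every component has the form $t_i=\ell\sigma\to s_i$. Its arguments are $S$-normal and, by non-erasure, subterms of $s_i$. They are therefore values. But then the ground non-value $t_i$ has an atom at a position of the pattern. Hence $k=0$, and $t$ reduces by $\to_I$ to an $S$-reduct of $s$. That reduct is evaluable, so only $S$-steps were used. ∎

**The absorbed system.** A tidy term is a variable or has the form $f(u_1,\dots,u_k)$, with each $u_i$ a value or tidy. Regard $f$ together with its value arguments as one function symbol, whose arguments are the tidy $u_i$. The tidy terms are then exactly the terms over a new signature, and its constants are the loose atoms. Over this signature define
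$$\bar{\mathcal R}=\{\ell\sigma\to(r\sigma){\downarrow}\mid \ell\to r\in\mathcal R,\ \sigma\text{ replaces some variables of }\ell\text{ by values},\ \ell\sigma\text{ is tidy}\}.$$
The right-hand sides are tidy by Lemma 3(2), so $\bar{\mathcal R}$ is a left-linear TRS, possibly infinite.

The operation $\downarrow$ commutes with substituting non-evaluable terms for variables, and with filling the holes of a context by such terms. It follows that:

- An $\bar{\mathcal R}$-step is an $\mathcal R$-step followed by $S$-normalisation. Its pattern consists of the non-value positions in the pattern of that $\mathcal R$-step.
- Conversely, if $u$ is tidy and $u\to_{\mathcal R}v$ at the root, then $u\to_{\bar{\mathcal R}}v{\downarrow}$ at the root.

Let $\mathcal B$ consist of those rules of $\bar{\mathcal R}$ whose left-hand side has no constant of the new signature as a proper subterm.

**Lemma 4.** *Let $s\leftrightarrow_\parallel t$ with $s,t$ non-evaluable. Then $t{\downarrow}$ reduces by constant steps of $\mathcal B$ to a term $t'$ with $s{\downarrow}\leftrightarrow_\parallel t'$ in $\bar{\mathcal R}$, where all components directed from $t'$ to $s{\downarrow}$ are $\mathcal B$-steps.*

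*Proof.* Apply Lemma 3(1) and put $t'=C[t_1,\dots,t_k]{\downarrow}$. Under $\downarrow$, an $S$-step disappears, and an $I$-step on a loose atom becomes a constant step. So $t{\downarrow}$ reduces to $t'$ as required.

By Lemma 3(2), all $s_i$ and $t_i$ are non-evaluable. Thus $s{\downarrow}$ and $t'$ arise from the same context $C{\downarrow}$ by inserting the $s_i{\downarrow}$ and the $t_i{\downarrow}$, respectively. Each component has a tidy source and so yields an $\bar{\mathcal R}$-step. If it is directed from $t_i$ to $s_i$, there is no atom at a position of its pattern, so its rule belongs to $\mathcal B$. ∎

*Proof (of Theorem 2).* Take $\mathcal F=\bar{\mathcal R}$ and give all rules the label $0$. We show that every critical peak between $\mathcal B$ and $\mathcal F$ is tame.

If a constant of the source lies in the pattern of the $\mathcal B$-step, it is that entire pattern. Since the steps overlap, it then lies in the other pattern too. This gives (T1).

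The two underlying $\mathcal R$-steps overlap, so their reducts satisfy $s\leftrightarrow_\parallel t$. The reducts in $\bar{\mathcal R}$ are $s{\downarrow}$ and $t{\downarrow}$. Lemma 4 now gives (T2), since a single step is $0$-bounded.

By Proposition 1, $\mathcal B$ and $\bar{\mathcal R}$ commute. Hence the relation
$${\rightsquigarrow}\;=\;{\to^*_{\bar{\mathcal R}}}\cdot{\leftarrow^*_{\mathcal B}}$$
is transitive.

Consider a conversion between ground terms $u$ and $v$. By Lemma 3(2), either all its terms are evaluable or none is. In the first case $u{\downarrow}=v{\downarrow}$. In the second, Lemma 4 gives $s{\downarrow}\rightsquigarrow t{\downarrow}$ for every two consecutive terms $s,t$, whichever way the step between them points. Hence $u{\downarrow}\rightsquigarrow v{\downarrow}$. Both $S$-steps and $\bar{\mathcal R}$-steps are $\mathcal R$-reductions, so in either case $u$ and $v$ are joinable. ∎

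## 5 Conclusion and future work

The direction in which critical pairs are closed is irrelevant for developments when the critical peaks are clean, and for parallel steps when the system is finite and non-erasing. Both results rest on one commutation criterion, Proposition 1.

For finite systems, a counterexample to any of Lévy's conditions must therefore have both an erasing rule and a critical peak with a constant outside the overlap. Our method does not reach that case. A rule such as $\mathsf m(x)\to\mathsf c$ can turn a non-evaluable term into a value, so Lemma 3(2) fails and evaluable subterms can no longer be absorbed once and for all. We also do not know whether Theorem 2 holds for infinite systems, or with developments in place of parallel steps.
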